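\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\renewcommand{\qedsymbol}{\textbf{qed}}
\newcommand{\LG}{\mathbf G}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\qa}{{\overline A}}
\newcommand{\qg}{{\overline g}}
\newcommand{\bz}{\mathbf B}
\newcommand{\eo}{\mathbf E}
\newcommand{\hol}{\mathbf H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{Recovering the Type of a Generalized Gauge Orbit\\ from Its Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
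The gauge orbit of a generalized connection is known to be determined, up to
homeomorphism, by its type, i.e.\ by the conjugacy class of the holonomy
centralizer. Here the converse is proven for the structure groups $U(n)$ and
$SU(n)$, for every $n$: two gauge orbits are homeomorphic if and only if they
have the same type. The integral \v Cech cohomology ring of the orbit already
determines the type.

Furthermore, for every compact Lie group it is shown that two stabilizers are
related by an automorphism of the gauge group if and only if the holonomy
centralizers are related by an automorphism of the structure group. Finally,
examples show that the first result does not extend to all compact groups, not
even to all simple and simply connected ones.
\end{abstract}

\section{Introduction}
In the approach to gauge theories initiated by Ashtekar, Isham and Lewandowski
\cite{AI,AL}, a connection is replaced by its parallel transports, and no
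regularity is required of these. For a compact structure group $\LG$ this
gives a compact space $\Ab$ of generalized connections, acted upon by the
compact group $\Gb$ of all maps from the base manifold to $\LG$. The orbits of
this action were described by Fleischhack \cite{F1}. His main theorem is a
chain of implications. Two stabilizers are conjugate exactly when the
centralizers of the two holonomy groups are. In that case the centralizers are
related by an automorphism of $\LG$. This implies that the stabilizers are
related by an automorphism of $\Gb$, and this in turn that the orbits are
homeomorphic.

Later work has determined which types occur and how they fit together. For
generalized connections every Howe subgroup of $\LG$, i.e.\ every centralizer
of a subset, occurs, and the types stratify $\Ab$ \cite{F2}. For Sobolev
connections in low dimensions the types were classified by Rudolph, Schmidt
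and Volobuev for $SU(n)$ \cite{RSV}, and by Hertsch, Rudolph and Schmidt for
further classical groups \cite{HRS}. These results do not say whether the
chain can be reversed. Section 7 of \cite{F1} points out that orbits of
different types are not guaranteed to be topologically different, and we know
of no later answer to this question.

In the present paper we decide for each implication of the chain whether it is
reversible in general, and we reverse all of them for the unitary groups.
Our main result is that, for $\LG=U(n)$ and $\LG=SU(n)$, two gauge orbits with
isomorphic integral \v Cech cohomology rings have the same type. So the types
classify the orbits up to homeomorphism and up to homotopy equivalence. For an
arbitrary compact Lie group, connected or not, we prove that the two
conditions on automorphisms are equivalent. The other two implications are
strict in general. All this is collected in Theorem \ref{main}.

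There are two difficulties in the unitary case. First, an orbit is the product
of a homogeneous space with infinitely many copies of $\LG$, and these cannot
simply be cancelled. In particular, dimension is of no use. Second, the
homogeneous spaces themselves have to be told apart. They are quotients of
$U(n)$ by groups $U(k_1)\times\dots\times U(k_r)$, where $U(k_i)$ is embedded
with some multiplicity $m_i$. If all $m_i$ equal $1$, they are flag manifolds.
The cohomology automorphisms of those have long been studied, see e.g.\
Hoffman and Homer \cite{HH}, and Mandal \cite{Ma} has shown that flag manifolds
are distinguished by their rational cohomology. In general, the Betti numbers
do not see the ratios of the $m_i$, and our main task is to recover them from
the ring structure. We do so by means of the derivations of the ring. These
are computed from a matrix factorization in the sense of Eisenbud \cite{Ei}.
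For coinvariant algebras, which include the case $k_i=m_i=1$, this
factorization is due to Briggs \cite{Br}.

After recalling the known results in Section \ref{s:prel}, we treat arbitrary
compact groups in Section \ref{s:ext}. Sections \ref{s:coh} to \ref{s:det} do
not depend on that section, except for the final summary, and contain the
proof for the unitary groups. The counterexamples are given in Section
\ref{s:disc}.

\medskip
Throughout, $\LG$ denotes a compact Lie group and $M$ a connected manifold of
dimension at least two with a base point $o$.

\section{Preliminaries}\label{s:prel}
Let $\mathcal P$ be the groupoid of paths in $M$, in any of the smoothness
categories of \cite{F1}. Then $\Ab=\operatorname{Hom}(\mathcal P,\LG)$ and
$\Gb=\LG^M$, both with the topology of pointwise convergence. Writing $h_\qa$
for the homomorphism given by $\qa\in\Ab$, the action is
$h_{\qa\circ\qg}(\gamma)=g_x^{-1}h_\qa(\gamma)g_y$ for paths $\gamma$ from $x$
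to $y$. We denote the orbit of $\qa$ by $\eo_\qa$ and its stabilizer by
$\bz(\qa)$. The holonomy group $\hol_\qa$ is the image of the loops at $o$.
The conjugacy class of its centralizer $Z(\hol_\qa)$ is the \textbf{type} of
the orbit. Finally, $\Delta:\LG\to\Gb$ is the embedding by constant maps.

\begin{definition}[\cite{F1}]
Two closed subgroups of a topological group are \textbf{extendibly isomorphic}
iff some automorphism of this topological group maps one onto the other.
\end{definition}

For $\qa_1,\qa_2\in\Ab$ we will compare the following statements.
\begin{itemize}
\item[(a)] $\bz(\qa_1)$ is conjugate to $\bz(\qa_2)$ in $\Gb$.
\item[(b)] $Z(\hol_{\qa_1})$ is conjugate to $Z(\hol_{\qa_2})$ in $\LG$.
\item[(c)] $Z(\hol_{\qa_1})$ is extendibly isomorphic to $Z(\hol_{\qa_2})$ in $\LG$.
\item[(d)] $\bz(\qa_1)$ is extendibly isomorphic to $\bz(\qa_2)$ in $\Gb$.
\item[(e)] $\eo_{\qa_1}$ is homeomorphic to $\eo_{\qa_2}$.
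\item[(f)] The \v Cech cohomology rings $\check H^*(\eo_{\qa_1};\Z)$ and
$\check H^*(\eo_{\qa_2};\Z)$ are isomorphic as graded rings.
\end{itemize}
The first three of the following facts are from \cite[Section 6]{F1}, and the
last is from \cite{F2}.

\begin{theorem}[Fleischhack]\label{known}\leavevmode
\begin{enumerate}
\item $\bz(\qa)$ is conjugate in $\Gb$ to $\Delta(Z(\hol_\qa))$.
\item $\eo_\qa$ is homeomorphic to
$\bigl(Z(\hol_\qa)\backslash\LG\bigr)\times\LG^{M\setminus\{o\}}$.
\item (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d)
$\Rightarrow$ (e).
\item The types are precisely the conjugacy classes of Howe subgroups of $\LG$.
\end{enumerate}
\end{theorem}

\section{Extendible Isomorphy for Arbitrary Compact Groups}\label{s:ext}
The goal of this section is

\begin{proposition}\label{ext}
For every compact Lie group $\LG$, (d) implies (c).
\end{proposition}

An automorphism $\Psi$ of $\Gb$ yields the endomorphism
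$g\mapsto\Psi(\Delta g)_o$ of $\LG$, but this may have a kernel. We control the
kernel by the classical Krull--Remak--Schmidt technique of normal
endomorphisms. All direct factors are understood to be closed. Since
commutation in a product can be tested componentwise, we have:
\begin{itemize}
\item[($*$)] A Howe subgroup of a finite direct product is the product of its
intersections with the factors.
\end{itemize}

\begin{lemma}\label{cancel}
Let $K_1,K_2,H$ be compact Lie groups, where $K_1$ and $K_2$ have trivial
center. If $K_1\times H\cong K_2\times H$, then $K_1\cong K_2$.
\end{lemma}
\begin{proof}
For a compact Lie group $U$ let $U_\infty$ be the intersection of all closed
normal subgroups with centerless quotient. Then $U/U_\infty$ is centerless. In
a centerless quotient of $K_i\times H$ the image of $H$ is centerless as well.
Hence $(K_i\times H)_\infty=H_\infty$, and after dividing by it we may assume
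that $H$ is centerless.

A centerless compact Lie group is a finite product of nontrivial
indecomposable factors. Each factor is the centralizer of the others. By ($*$)
it therefore lies in one factor of any other such decomposition. By symmetry,
the decomposition is unique. Now count the factors of each isomorphism class.
\end{proof}

\begin{lemma}\label{kernel}
Let $H$ be a direct factor of $\LG$, with center $C$. Let $p:\Gb\to\Gb$ be the
projection onto a direct factor of $\Gb$ that is a Lie group, and set
$\alpha:=p\circ\Delta|_H$. If $\alpha$ maps $C$ bijectively onto the center of
$p(\Gb)$, then $N:=\ker\alpha$ is a direct factor of $H$.
\end{lemma}
\begin{proof}
Write $[g,h]=g^{-1}h^{-1}gh$. An endomorphism $\phi$ is called normal iff it
commutes with all inner automorphisms. It then satisfies
\begin{equation}\label{normal}
\phi[g,h]=[\phi g,h]=[g,\phi h].
\end{equation}
Let $p'$ be the projection complementary to $p$, and let $\iota_y:H\to\Gb$ and
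$\pi_y:\Gb\to H$ be the inclusion and the projection at $y\in M$. The maps $p$,
$p'$ and $\epsilon_y:=\pi_yp'\iota_y$ are normal. A Lie group has no small
subgroups, so there is a finite $F\subseteq M$ such that $p(\qg)$ depends only
on $\qg|_F$. Let $\epsilon$ be the composition of the $\epsilon_y$, $y\in F$,
in some order.
\begin{itemize}
\item Let $H'$ be the commutator subgroup of $H$. By \eqref{normal}, $p'$ maps
$\iota_y(H')$ into $\iota_y(H)$. Thus $p'\iota_y=\iota_y\epsilon_y$ on $H'$,
and $\epsilon_y$ is idempotent there. The $\epsilon_y$ commute on $H'$ because
$\epsilon_y\epsilon_z[g,h]=[\epsilon_yg,\epsilon_zh]=\epsilon_z\epsilon_y[g,h]$.
For $w\in H'$ we have
\[
\alpha(w)=\prod_{y\in F}p\iota_y(w),\qquad
p\iota_y(w)=\iota_y\bigl(w\,\epsilon_y(w)^{-1}\bigr).
\]
Hence $\epsilon$ fixes $N\cap H'$ pointwise, and $p\iota_y\epsilon$ is trivial
on $H'$ for all $y\in F$.
\item Let $g\in H$. For $u\in N$ we get $[u,g]=\epsilon[u,g]=[u,\epsilon g]$.
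So $g\,\epsilon(g)^{-1}$ lies in the centralizer $Z_H(N)$.
\item For every $\qg\in\Gb$ we get
$[\alpha\epsilon g,\qg]=p[\Delta\epsilon g,\qg]
=\prod_{y\in F}p\iota_y\epsilon[g,\pi_y\qg]=1$.
So $\alpha(\epsilon g)$ is central, and $\epsilon(g)\in CN$ by assumption.
\end{itemize}
Altogether $H=Z_H(N)\,N$. Consequently $Z_H(N)\cap N\subseteq C\cap N=\{1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Set $Z_i:=Z(\hol_{\qa_i})$. By (d) and Theorem \ref{known} there are an
automorphism $\Psi$ of $\Gb$ and an isomorphism $\psi:Z_1\to Z_2$ with
$\Psi\Delta=\Delta\psi$ on $Z_1$. Both $Z_i$ contain the center $C$ of $\LG$,
and $\psi(C)=C$ because $\Delta z$ is central iff $z$ is.

Choose decompositions $\LG=K_i\times H_i$ with $K_i\cap Z_i=\{1\}$ and with
$H_i$ minimal. By ($*$) we have $Z_i\subseteq H_i$. So $K_i$ is centerless and
$H_i$ has center $C$. Define $\alpha:H_1\to H_2$ by letting $\alpha(g)$ be the
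$H_2$-component of $\Psi(\Delta g)_o$. This map extends $\psi$. It is of the
form considered in Lemma \ref{kernel}, the direct factor of $\Gb$ being the
preimage under $\Psi$ of the copy of $H_2$ at $o$. Thus $\ker\alpha$ is a
direct factor of $H_1$. It meets $Z_1$ trivially, hence is trivial by
minimality.

By symmetry, $H_2$ also embeds into $H_1$. So the two groups have the same
dimension and the same number of components, and $\alpha$ is an isomorphism.
Lemma \ref{cancel} provides an isomorphism $K_1\to K_2$. Its product with
$\alpha$ is an automorphism of $\LG$ mapping $Z_1$ onto $Z_2$.
\end{proof}

\section{Cohomology of a Gauge Orbit}\label{s:coh}
Now let $\LG$ be $U(n)$ or $SU(n)$. We are going to extract from the cohomology
of an orbit a ring that is not affected by the infinitely many factors $\LG$.

\subsection{Signatures and Their Rings}
\begin{definition}
A \textbf{signature} is a list $J=((k_1,m_1),\dots,(k_r,m_r))$ of pairs of
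positive integers, taken up to order. We always number it such that
$k_1\ge\dots\ge k_r$. Its \textbf{shape} is $(k_1,\dots,k_r)$. We set
$k:=\sum_ik_i$ and $n:=\sum_ik_im_i$.
\end{definition}

Decompose $\mathbb C^n$ under $\hol_\qa$ into inequivalent irreducible
representations of dimensions $m_i$, occurring $k_i$ times. By Schur's lemma,
$Z(\hol_\qa)$ is conjugate in $\LG$ to $\LG\cap U_J$, where
\[
U_J:=\bigl\{\textstyle\bigoplus_i u_i\otimes 1_{m_i}\bigm| u_i\in U(k_i)\bigr\}
\subseteq U(n).
\]
In this way the types correspond bijectively to the signatures with the given
$n$, cf.\ \cite[Section 4]{RSV}. Since $U_J$ contains the scalars, for both
choices of $\LG$ we have
$Z(\hol_\qa)\backslash\LG\cong X_J:=U_J\backslash U(n)$.

Take variables $x_1,\dots,x_k$ of degree $1$ and divide their indices into
blocks $I_1,\dots,I_r$ of sizes $k_1,\dots,k_r$. Let $S^\Z$ be the ring of
integral polynomials that are symmetric in each block, and let
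$S:=S^\Z\otimes\Q$. Both are polynomial rings in the $k$ elementary symmetric
functions of the blocks. Define $C_j,p_j\in S^\Z$ by
\[
\sum_{j\ge0}C_js^j=\prod_i\prod_{a\in I_i}(1+sx_a)^{m_i},\qquad
p_j=\sum_im_i\sum_{a\in I_i}x_a^j,
\]
and set $R^\Z_J:=S^\Z/(C_1,\dots,C_n)$ and $R_J:=R_J^\Z\otimes\Q$.

\begin{lemma}\label{ci}\leavevmode
\begin{enumerate}
\item Both $p_1,\dots,p_k$ and $C_1,\dots,C_k$ are regular sequences in $S$.
They generate the same ideal, which contains all $p_j$ and $C_j$ with $j\ge1$.
\item The graded vector space $R_J$ determines $r$ and, if $r\ge2$, the shape.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item Newton's identities give $(p_1,\dots,p_j)=(C_1,\dots,C_j)$ in $S$ for all
$j$. Each $x_a$ is a root of $\prod_b(z-x_b)$, so
$p_j\in(p_{j-k},\dots,p_{j-1})$ for $j>k$. Consider a common zero of
$p_1,\dots,p_k$ in $\mathbb C^k$. Its distinct nonzero coordinates occur in the
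$p_j$ with positive weights, so by the Vandermonde determinant there are none.
Thus $p_1,\dots,p_k$ is a homogeneous system of parameters of the polynomial
ring $S$, hence regular. The same follows for $C_1,\dots,C_k$.
\item The part of degree $1$ has dimension $r-1$. The Hilbert series is
\begin{equation}\label{hilb}
\prod_{j=1}^k(1-q^j)^{1-\#\{i\,\mid\,k_i\ge j\}},
\end{equation}
and it determines the exponents of all the $1-q^j$. If $r\ge2$, then $k$ is the
largest $j$ with a nonzero exponent. The exponents then give the shape.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Even Quotient of the Cohomology}
\begin{definition}
For a compact Hausdorff space $Y$ let $T(Y)$ be the quotient of
$\check H^*(Y;\Z)$ by the ideal generated by all classes of odd degree. The
image of $\check H^{2j}$ is denoted by $T_j$ and is given the degree $j$.
\end{definition}

\begin{proposition}\label{coh}
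Let $\qa$ have signature $J$. Then $T(\eo_\qa)\cong T(X_J)$, and there is a
homomorphism $R^\Z_J\to T(X_J)$ of graded rings which
\begin{enumerate}
\item becomes an isomorphism after tensoring with $\Q$, and
\item is bijective in degree $1$ and, if $k\ge2$, in degrees $2$ and $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{known}, $\eo_\qa$ is the projective limit of the manifolds
$X_J\times\LG^F$, with $F\subseteq M\setminus\{o\}$ finite. The ring
$H^*(\LG;\Z)$ is an exterior algebra on generators of odd degree. The K\"unneth
formula and the continuity of \v Cech cohomology show that
$\check H^*(\eo_\qa;\Z)$ is the tensor product of $H^*(X_J;\Z)$ with such an
algebra. This proves the first assertion.

The space $X_J$ is the fibre of $BU_J\to BU(n)$. We have $H^*(BU_J;\Z)=S^\Z$
with doubled degrees, and the universal Chern classes pull back to the $C_j$.
Restriction to the fibre gives our homomorphism. Let
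\[
\mathcal K=S^\Z\otimes\Lambda(y_1,\dots,y_n),\qquad dy_j=C_j,
\]
be the Koszul complex, where $x_a$ has total degree $2$ and $y_j$ has total
degree $2j-1$. Let $\mathcal K_s$ be the part of exterior degree $s$. We use two
standard facts \cite[Chapters 7 and 8]{Mc}. By Cartan's theorem,
$H^*(X_J;\Q)\cong H(\mathcal K\otimes\Q)$ as $S$-algebras. Integrally,
$H(\mathcal K)$ is the second page of the Eilenberg--Moore spectral sequence
converging to $H^*(X_J;\Z)$. The differentials of this sequence raise the total
degree by $1$ and lower $s$ by at least $2$, and its edge map at $s=0$ is the
above restriction.
\begin{enumerate}
\item For $j>k$ write $C_j=\sum_{i\le k}f_{ji}C_i$ in $S$ and replace $y_j$ by
the cycle $y_j-\sum_if_{ji}y_i$. By Lemma \ref{ci}, $H^*(X_J;\Q)$ is then the
tensor product of $R_J$ with the exterior algebra on these odd cycles.
\item The total degrees in $\mathcal K_s$ have the parity of $s$ and are at
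least $s^2$. An element of $\mathcal K_2$ of total degree at most $6$ has the
form $fy_1y_2+f'y_1y_3$. As $C_1\ne0$, it is a cycle only if it vanishes. So
only $s=0$ contributes to the total degrees $2,4,6$. No differential ends
there, since it would start at some $s\ge3$. Thus $H^{2j}(X_J;\Z)$ is the part
of degree $j$ of $R^\Z_J$ for $j\le3$.

Moreover, $H^1(X_J;\Z)=0$ because $y_1$ is no cycle. If $k\ge2$, then $C_2$ is
not a multiple of $C_1$ in $S$, which gives $H^3(X_J;\Z)=0$. Hence there are no
nonzero products of odd classes in the degrees concerned.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{gcd}
For $j\le k_1$ set $g_j:=\gcd\{m_i\mid k_i\ge j\}$. The ring $T(\eo_\qa)$
determines $g_j$ for all $j\le\min(k_1,3)$.
\end{corollary}
\begin{proof}
Modulo products of elements of lower degree, $C_j$ equals
$\sum_im_i\sigma_j(I_i)$, where $\sigma_j(I_i)$ is the $j$-th elementary
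symmetric function of the $i$-th block. So $T_j$ modulo such products is the
quotient of $\Z^{\{i\mid k_i\ge j\}}$ by the vector $(m_i)$. Its torsion
subgroup has order $g_j$.
\end{proof}

\section{Reconstruction of the Multiplicities}\label{s:rat}
This section is purely algebraic. Let $J$ be a signature with $r\ge2$, and
write $R=\bigoplus_jR_j$ for $R_J$. The space $V:=R_1$ is spanned by the classes
$e_i$ of $\sum_{a\in I_i}x_a$. Up to a factor, the only linear relation between
them is
\[
m_1e_1+\dots+m_re_r=0.
\]
So we will know the ratios of the $m_i$ once we can recognize the $e_i$.

Let $P\subseteq S$ consist of the polynomials that do not involve the first
block. Then $S$ is a polynomial ring over $P$ in $p_1,\dots,p_{k_1}$. By Lemma
\ref{ci}, the map $P\to R$ is surjective, is bijective in the degrees up to
$k_1$, and has a one-dimensional kernel in degree $k_1+1$. We identify $V$ with
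$P_1$ and write its elements as $v=\sum_{a\notin I_1}v_ax_a$. Note that all
coordinates of $e_1$ are negative.

\subsection{Derivations}
The derivations $L_i:=\sum_ax_a^{i+1}\,\partial/\partial x_a$, $i\ge0$, preserve
$S$ and $P$ and satisfy $L_ip_j=j\,p_{i+j}$. Hence they act on $R$. The
derivation $L_0$ multiplies each homogeneous element by its degree. We
abbreviate $L:=L_1$. The next proof uses the weighted and partially symmetric
version of the factorization in \cite{Br}.

\begin{lemma}\label{der}
The $R$-module of derivations of $R$ is generated by $L_0,\dots,L_{k-1}$. In
particular, every derivation of degree $1$ has the form $cL+\ell L_0$ with
$c\in\Q$ and $\ell\in V$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_k$ be polynomial generators of $S$. Over
$S':=S/(p_1,\dots,p_{k-1})$ consider the square matrices
$\mathcal J=(\partial p_j/\partial u_l)_{j,l}$ and $\mathcal L=(L_iu_l)_{l,i}$,
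where $1\le j,l\le k$ and $0\le i<k$. The entries of $\mathcal{JL}$ are
$j\,p_{i+j}$. They vanish for $i+j<k$, equal $jp_k$ for $i+j=k$, and are
multiples of $p_k$ otherwise. Thus $\mathcal{JL}=p_k\,\mathcal U$ with an
invertible matrix $\mathcal U$. Since $p_k$ is not a zero divisor in $S'$,
neither is $\det\mathcal J$. So $\mathcal J$ is injective on $(S')^k$.

Given a derivation $\theta$ of $R=S'/(p_k)$, lift $(\theta u_l)_l$ to
$\xi\in(S')^k$. The chain rule gives $\mathcal J\xi=p_k\eta$ for some $\eta$.
Hence $\mathcal J\xi=\mathcal{JL}\,\mathcal U^{-1}\eta$, and so
$\xi=\mathcal L\,\mathcal U^{-1}\eta$.
\end{proof}

\begin{lemma}\label{eigen}
Let $k_1\ge2$ or $r\ge4$, and set $\Sigma:=\{0\}\cup\{e_i\mid k_i=1\}$. Suppose
$Lv=wv$ in $R$, where $v,w\in V$ and $v\ne0$. Then there are distinct
$y,z\in\Sigma$ with $v\in\Q(y-z)$ and $w=y+z$.
\end{lemma}
\begin{proof}\leavevmode
\begin{itemize}
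\item We may assume that $Lv=wv$ holds in $P$.

For $k_1\ge2$ this is automatic. Let $k_1=1$, so that $k=r\ge4$, and lift $v$
to $\tilde v=\sum_{a=1}^r\lambda_ax_a$. Since $Lp_1=p_2$, we can add a multiple
of $p_1$ to $\tilde v$ to achieve $L\tilde v-w\tilde v\in(p_1)$. Then the
quadratic form $L\tilde v=\sum_a\lambda_ax_a^2$ vanishes on the subspace
$W=\{\tilde v=p_1=0\}$ of $\Q^r$, which has dimension $r-2\ge2$. If the form
were nondegenerate, $W$ would equal its orthogonal space $W^\perp$. But
$(1,\dots,1)$ lies in $W^\perp$ and not in $W$, because $p_1(1,\dots,1)=n$. So
some $\lambda_a$ vanishes. After renumbering the blocks it is $\lambda_1$.
Lifting $w$ to $P$ as well, we get $L\tilde v-w\tilde v\in P\cap(p_1)=0$.
\item Now compare coefficients in
$\sum_av_ax_a^2=(\sum_aw_ax_a)(\sum_av_ax_a)$.

The squares give $w_a=1$ whenever $v_a\ne0$. The mixed terms then give $w_b=0$
whenever $v_b=0$, and $v_a+v_b=0$ for any two distinct indices in the support
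of $v$. So $v$ is a multiple of $x_a$ and $w=x_a$, or $v$ is a multiple of
$x_a-x_b$ and $w=x_a+x_b$. Since $v$ is symmetric in each block, the variables
involved form blocks of size $1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Formal Chern Classes}
For a derivation $D$ of a commutative $\Q$-algebra and an element $v$ we define
\begin{equation}\label{rec}
c_0^D(v):=1,\qquad (j+1)\,c^D_{j+1}(v):=v\,c_j^D(v)-Dc_j^D(v).
\end{equation}
If $v=\sum_a\lambda_az_a$ with $\lambda_a\in\Q$ and $Dz_a=z_a^2$, then
\begin{equation}\label{prod}
\sum_jc_j^D(v)\,s^j=\prod_a(1+sz_a)^{\lambda_a},
\end{equation}
because both sides solve $(\partial_s+D)f=vf$ with constant term $1$.

For $v\in V$ we write $c_j(v)\in P$ for $c_j^L(v)$. Its image in $R$ depends
only on $v$ and on the action of $L$ on $R$. Computing this image from the
representative $\sum_{a\in I_i}x_a\in S$ of $e_i$, we see that $c_j(e_i)$
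vanishes in $R$ for $j>k_i$. On the other hand, in $P$ we have
\begin{equation}\label{coef}
c_j(v)=\sum_{|\nu|=j}\ \prod_{a\notin I_1}\binom{v_a}{\nu_a}x_a^{\nu_a}.
\end{equation}
For $v=e_1$ all these coefficients are nonzero. So $c_{k_1+1}(e_1)$ spans the
kernel of $P\to R$ in degree $k_1+1$.

\begin{lemma}\label{vanish}
Let $k-k_1\ge2$ and $d\le k_1$. If $c_{d+1}(v)$ vanishes in $R$, then
$v=\sum_{j=1}^rn_je_j$ with integers $n_j\ge0$ such that $\sum_jn_jk_j\le d$.
\end{lemma}
\begin{proof}
Suppose first that $c_{d+1}(v)=0$ in $P$. The coefficients of the $x_a^{d+1}$
in \eqref{coef} show that the $v_a$ are nonnegative integers. The remaining
coefficients then show $\sum_av_a\le d$, as required.

Otherwise $d=k_1$ and $c_{d+1}(v)=\kappa\,c_{d+1}(u)$ with $u:=e_1$ and
$\kappa\neq0$. Let $|\nu|=d$. For every $a$, the coefficient of $x^\nu x_a$
gives
\[
(v_a-\nu_a)\prod_b\binom{v_b}{\nu_b}
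=\kappa\,(u_a-\nu_a)\prod_b\binom{u_b}{\nu_b}\ne0.
\]
So the vector $v-\nu$, and with it $v-u$, is a multiple of $u-\nu$. There are
at least two choices of $\nu$. The two vectors $u-\nu$ are distinct and have
the same nonzero coordinate sum, hence are linearly independent. Thus $v=e_1$.
\end{proof}

\begin{lemma}\label{match}
Let $k-k_1\ge2$. Let $f_1,\dots,f_r$ span $V$, let $c_{k_i+1}(f_i)$ vanish in
$R$ for all $i$, and let $\sum_i\mu_if_i=0$. Assume that
\begin{itemize}
\item all $\mu_i$ are positive, or
\item $r\ge3$, and all $\mu_i$ are positive except for one $\mu_b$ with $k_b=1$.
\end{itemize}
Then $f_i=e_{\pi(i)}$ for a permutation $\pi$ with $k_{\pi(i)}=k_i$. In
particular, $(\mu_i)_i$ is proportional to $(m_{\pi(i)})_i$.
\end{lemma}
\begin{proof}
By Lemma \ref{vanish}, $f_i=\sum_jn_{ij}e_j$ with integers $n_{ij}\ge0$ and
$\sum_jn_{ij}k_j\le k_i$. Suppose the matrix $(n_{ij})$ is singular. The
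relation between the $f_i$ is unique up to a factor, so $\sum_i\mu_in_{ij}=0$
for all $j$. In the first case the matrix would vanish. In the second case row
$b$ has at most one nonzero entry, so the matrix would have at most one nonzero
column. Both are impossible since $\dim V=r-1$.

Hence there is a permutation $\pi$ with $n_{i\pi(i)}\ge1$ for all $i$. Then
$k_{\pi(i)}\le k_i$ for all $i$, which forces equality and $f_i=e_{\pi(i)}$.
\end{proof}

\subsection{Isomorphisms between the Rings}
By Lemma \ref{match}, the pair $(R,L)$ determines the ratios of the $m_i$. By
Lemma \ref{der}, the ring $R$ determines $L$ up to a factor and a term
$\ell L_0$. It remains to deal with this term.

\begin{proposition}\label{ratios}
Let $J$ and $J'$ be signatures of the same shape, different from $(1,1,1)$, and
suppose $r\ge3$ or $k_2\ge3$. Let $R_J$ and $R_{J'}$ be isomorphic as graded
algebras.

Then, after renumbering blocks of equal size, there is a $\lambda>0$ with
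$m_i'=\lambda m_i$ for all $i$, except possibly for $i=r$ if $I_r$ is the only
block of size $1$.
\end{proposition}
\begin{proof}
The assumptions imply $k-k_1\ge2$, and they allow us to use Lemma \ref{eigen}.
Identify both algebras with $R$, and mark the objects belonging to $J'$ by a
prime. By Lemma \ref{der}, $L'=cL+\ell L_0$. If $c$ were $0$, then $L'v=\ell v$
for all $v\in V$. By Lemma \ref{eigen} for $J'$, finitely many lines $\Q(y-z)$
with $y,z\in\Sigma'$ would cover $V$. This would mean $r=2$ and $k_2=1$. So
$c\ne0$. Composing the identification with a suitable automorphism that acts on
$R_j$ by $t^j$, we can assume
\[
L'=L+\ell L_0.
\]
If $\ell=0$, the assertion follows from Lemma \ref{match} with $f_i=e_i'$ and
$\mu_i=m_i'$. Note also that
\begin{equation}\label{single}
Le_i'=(e_i'-\ell)\,e_i'\qquad\text{if }k_i=1,
\end{equation}
because then $L'e_i'=e_i'^{\,2}$. We distinguish three cases.

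\medskip\noindent
\textbf{1. Exactly one block has size $1$.}
Here $r\ge3$ and $\Sigma=\{0,e_r\}$. By \eqref{single} and Lemma \ref{eigen},
both $e_r'$ and $\ell$ are multiples of $e_r$. Hence $L$ and $L'$ induce the
same derivation on $R/(e_r)=R/(e_r')$. This quotient is the algebra of $J$, and
also that of $J'$, with the last pair deleted. Since $k_2\ge2$, Lemma
\ref{match} applies to it and gives the assertion.

\medskip\noindent
\textbf{2. At least two blocks have size $1$.}
Again $r\ge3$. We show $\ell=0$. If $k_i=1$, then \eqref{single} and Lemma
\ref{eigen} give $e_i'=t(y-z)$ and $e_i'-\ell=y+z$ with $t\in\Q$ and distinct
$y,z\in\Sigma$. So
\[
-\tfrac12\ell=\tfrac{1-t}2\,y+\tfrac{1+t}2\,z
\]
lies on an affine line of direction $e_i'$ through two points of $\Sigma$. We
have two such lines, and they are not parallel since $r\ge3$. An affine
dependence in $\Sigma$ exists only if all $k_i$ equal $1$, and it then involves
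all $r+1\ge5$ points. So no four points of $\Sigma$ are coplanar, and the two
lines must meet in a point of $\Sigma$. Thus $\ell=0$, or $\ell=-2e_b$ with
$k_b=1$.

Assume the latter, and let $x$ be the variable of the block $I_b$. The
derivation $D=L-2xL_0$ of $\Q[x_1,\dots,x_k]$ preserves $S$ and induces $L'$ on
$R$. It satisfies $D(x_a-x)=(x_a-x)^2$ and $D(-x)=(-x)^2$. Set
\[
f_b:=-e_b,\qquad f_i:=e_i-k_ie_b\quad(i\ne b).
\]
These elements span $V$, and $c^{L'}_{k_i+1}(f_i)=0$ in $R$ by \eqref{prod}.
Moreover, $\sum_{i\ne b}m_if_i-nf_b=0$. By Lemma \ref{match} for $J'$, all
coefficients of this relation have the same sign. This is a contradiction.

\medskip\noindent
\textbf{3. No block has size $1$.}
We show $\ell=0$ by a computation in $P$ modulo $\mm^3$, where $\mm$ is the
ideal of polynomials without constant term. The symbol $\equiv$ refers to
$\mm^3$, and sums over $i+j=N$ have $i,j\ge1$. We lift $L'$ to the derivation
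$L+\ell L_0$ of $P$ and write $c_j'(v)\in P$ for $c_j^{L'}(v)$.
\begin{itemize}
\item \emph{Expansion of $c_N$ and $c_N'$.}

Set $v^{(j)}:=\sum_av_ax_a^j$, so that $Lv^{(j)}=jv^{(j+1)}$. Formula
\eqref{prod} can be written as
$\sum_jc_j(v)(-s)^j=\exp\bigl(-\sum_jv^{(j)}s^j/j\bigr)$. Hence, for $N\ge1$,
\begin{equation}\label{exp1}
(-1)^Nc_N(v)\equiv-\frac{v^{(N)}}N+\sum_{i+j=N}\frac{v^{(i)}v^{(j)}}{2ij}.
\end{equation}
We claim that
\begin{equation}\label{exp2}
\delta_N:=(-1)^N\bigl(c_N(v)-c_N'(v)\bigr)
\equiv\sum_{i+j=N}\frac{v^{(i)}\ell^{(j)}}{j(j+1)}.
\end{equation}
For $N=1$ both sides vanish. If the claim holds for $N$, then \eqref{rec} and
\eqref{exp1} give $(N+1)\delta_{N+1}\equiv L\delta_N+v^{(N)}\ell$. For
$i+j=N+1$, the term $v^{(i)}\ell^{(j)}$ appears on the right with the
coefficient $\frac{i-1}{j(j+1)}+\frac1j=\frac{N+1}{j(j+1)}$. This proves
\eqref{exp2}.

\item \emph{The equation satisfied by $e_h'$.}

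Let $d:=k_2$, $N:=d+1$ and $v:=e_h'$, where $h\ge2$ and $k_h=d$. Since $c_N'(v)$
vanishes in $R$, we have $c_N'(v)=\kappa\,c_N(e_1)$ in $P$ for some
$\kappa\in\Q$, which is $0$ if $d<k_1$.

For $B\in V\otimes V$ let $B^{(i,j)}$ be its image under
$u\otimes w\mapsto u^{(i)}w^{(j)}$. To $u=\sum_{l\ge2}t_le_l$ we assign the
symmetric tensor $B_u:=u\otimes u-\sum_{l\ge2}t_l\,e_l\otimes e_l$. As
$c_N(e_l)=0$ in $P$ for $l\ge2$, equation \eqref{exp1} yields
$(-1)^Nc_N(u)\equiv\sum_{i+j=N}B_u^{(i,j)}/(2ij)$. With
$B:=B_v-\kappa B_{e_1}$ and \eqref{exp2} we obtain
\begin{equation}\label{quad}
\sum_{i+j=N}\frac1{2ij}\Bigl(B-\frac{2i}{j+1}\,v\otimes\ell\Bigr)^{(i,j)}
\equiv0.
\end{equation}

\item \emph{Comparison of two components.}

Let $Q=\bigoplus_jQ_j$ be $\mm/\mm^2$. The map $u\mapsto u^{(j)}$ identifies
$Q_j$ with the quotient of $V$ by the span of all $e_l$ with $l\ge2$ and
$k_l<j$. In particular, $Q_1=Q_2=V$, and $Q_d$ is a quotient of $Q_{d-1}$.
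Since $P$ is a polynomial ring, $\mm^2/\mm^3$ embeds into $Q\otimes Q$ by
$uw\mapsto u\otimes w+w\otimes u$. So \eqref{quad} gives
\[
B=\frac i{j+1}\,v\otimes\ell+\frac j{i+1}\,\ell\otimes v
\qquad\text{in }Q_i\otimes Q_j\quad(i+j=N).
\]
Project the equations for $(i,j)=(d,1)$ and $(i,j)=(d-1,2)$ to $Q_d\otimes V$
and subtract them. With a bar denoting the class in $Q_d$, the result is
\begin{equation}\label{final}
d(d+1)\;\bar v\otimes\ell=6\;\bar\ell\otimes v.
\end{equation}
Here $\bar v\ne0$. Indeed, modulo products, $v^{(d)}$ equals
$L'^{\,d-1}e_h'/(d-1)!$. This is the $d$-th power sum of the $h$-th block of
$J'$. It is one of the polynomial generators of $P'$, and it stays
indecomposable in $R$ because $d\le k_1$.

Suppose $\ell\ne0$. Then \eqref{final} shows that $\ell$ is proportional to $v$
and that $d(d+1)=6$. So $k_2=\dots=k_r=2$, and $\ell$ is proportional to each
of the basis vectors $e_2',\dots,e_r'$ of $V$. Thus $r=2$ and $k_2=2$, which we
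have excluded.\qedhere
\end{itemize}
\end{proof}

\section{Determination of the Type from the Orbit}\label{s:det}
For the shapes not covered by Proposition \ref{ratios} we use integral
cohomology. Most of them will be settled by Corollary \ref{gcd}, but three need
a separate computation.

\subsection{Three Small Shapes}
\begin{lemma}\label{small}
Fix $n$ and one of the shapes $(1,1)$, $(1,1,1)$ and $(2,2)$. Then the graded
ring $T=T(X_J)$ determines $J$.
\end{lemma}
\begin{proof}
By Proposition \ref{coh}, $T$ agrees with $R^\Z_J$ up to degree $3$, and
$T\otimes\Q=R$. By Corollary \ref{gcd} we know $g:=g_1$.
\begin{itemize}
\item \emph{The shapes $(1,1)$ and $(1,1,1)$.}

Let $\overline T$ be the quotient of $T$ by the ideal generated by the torsion
of $T_1$. The lattice $\Gamma:=\overline T_1$ is dual to
$\Gamma^*=\{\xi\in\Z^r\mid\sum_im_i\xi_i=0\}$. Up to degree $3$, the kernel of
$\operatorname{Sym}(\Gamma)\to\overline T$ is generated by $C_2$ and $C_3$. As
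functions on $\Gamma^*$ these equal $-p_2/2$ and $p_3/3$. Hence $T$ determines
the lattice $\Gamma^*$ together with the positive definite form
$p_2=\sum_im_ix_i^2$.

With respect to $p_2$, the lattice $\Gamma^*$ is orthogonal to the vector
$(1,\dots,1)$, which has squared length $n$. Together they span a sublattice of
index $n/g$ in $\Z^r$. So the Gram determinant of $\Gamma^*$ is
$n\,m_1\cdots m_r/g^2$. Therefore the product of the $m_i$ is known, as well as
their sum $n$. This settles $r=2$.

Let $r=3$. By Lemma \ref{ci} the kernel in degree $3$ is the direct sum
$\Gamma C_2\oplus\Z C_3$. So the cubic form $p_3$ on the Euclidean plane
$\Gamma^*\otimes\mathbb R$ is determined up to its sign and up to adding $p_2$
times a linear form. Hence the norm of the trace-free part $\tau_0$ of the
tensor $\tau=\sum_im_i\,x_i^{\otimes3}$ is determined. On the dual plane we have
$\langle x_i,x_j\rangle=\delta_{ij}/m_i-1/n$. With $\rho:=\sum_i1/m_i$ this gives
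\[
|\tau|^2=\sum_{i,j}m_im_j\langle x_i,x_j\rangle^3=\rho-\frac7n,\qquad
\operatorname{tr}\tau=\sum_ix_i,\qquad
|\operatorname{tr}\tau|^2=\rho-\frac9n .
\]
In dimension two,
$|\tau_0|^2=|\tau|^2-\frac34|\operatorname{tr}\tau|^2=\frac14(\rho-\frac1n)$.
Thus $\rho$ is known, and with it all three elementary symmetric functions of
$m_1,m_2,m_3$.

\item \emph{The shape $(2,2)$.}

Set $\mu_i:=m_i/g$ and $\lambda:=\mu_2/\mu_1$. We have $P=\Q[u,w]$ with
$u=e_2$ and $w=c_2(e_2)$. The images of $T_1$ in $R_1$ and of $T_2$ in
$R_2/R_1^2$ are both equal to $\Z^2/\Z(\mu_1,\mu_2)\cong\Z$, as in the proof of
Corollary \ref{gcd}. So their generators $a$ and $b$ are determined by $T$ up
to sign, and they are represented by $\pm u/\mu_1$ and $\pm w/\mu_1$.

The coefficients of $s^3$ and $s^4$ in
$\sum_jc_j(e_1)s^j=(1+us+ws^2)^{-\lambda}$ vanish in $R$. This means
\[
uw=\frac{\lambda+2}6\,u^3,\qquad
w^2-(\lambda+2)u^2w+\frac{(\lambda+2)(\lambda+3)}{12}\,u^4=0.
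\]
For $w_0:=w-\frac{\lambda+2}6u^2$ these relations become
\[
uw_0=0,\qquad 36\,w_0^2=(\lambda+2)(2\lambda+1)\,u^4 .
\]
Since $R_4\ne0$ by \eqref{hilb}, we have $u^4\ne0$. Hence $b_0=\pm w_0/\mu_1$ is
the only representative of $b$ in $R_2$ that is annihilated by $a$. It
satisfies
\[
36\,b_0^2=\bigl(2(\mu_1+\mu_2)^2+\mu_1\mu_2\bigr)\,a^4 .
\]
So $T$ determines the number in brackets. As $\mu_1+\mu_2=n/(2g)$ is known, we
get $\mu_1\mu_2$ and hence the unordered pair $m_1,m_2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Classification of the Gauge Orbits}
\begin{proposition}\label{rigid}
Let $J$ and $J'$ be signatures with the same $n$. If $T(X_J)$ and $T(X_{J'})$
are isomorphic as graded rings, then $J=J'$.
\end{proposition}
\begin{proof}
By Proposition \ref{coh} we have $R_J\cong R_{J'}$. By Lemma \ref{ci} the
signatures have the same $r$ and, if $r\ge2$, the same shape. By Corollary
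\ref{gcd} they have the same $g_1$, and the same $g_2$ and $g_3$ whenever these
are defined for both.
\begin{itemize}
\item If $r=1$, then $m_1=g_1$ and $k_1=n/m_1$.
\item If $r=2$, $k_2\le2$ and $k_1>k_2$, then $m_1=g_{k_2+1}$ and
$m_2=(n-k_1m_1)/k_2$.
\item The shapes $(1,1)$, $(2,2)$ and $(1,1,1)$ are covered by Lemma
\ref{small}.
\item Proposition \ref{ratios} applies to all other shapes. If
$m_i'=\lambda m_i$ for all $i$, comparing $n$ gives $\lambda=1$. Otherwise
$I_r$ is the only block of size $1$, and $m_i'=\lambda m_i$ for $i<r$. Then
comparing $g_2$ gives $\lambda=1$, and comparing $n$ gives $m_r'=m_r$.\qedhere
\end{itemize}
\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
Let $\qa_1,\qa_2\in\Ab$, and consider the statements of Section \ref{s:prel}.
\begin{enumerate}
\item For every compact Lie group $\LG$,
\[
\text{(a)}\Longleftrightarrow\text{(b)}\Longrightarrow\text{(c)}
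\Longleftrightarrow\text{(d)}\Longrightarrow\text{(e)}.
\]
\item For $\LG=U(n)$ and $\LG=SU(n)$, with $n$ arbitrary, all six statements
(a) to (f) are equivalent. In particular, two gauge orbits are homeomorphic iff
they are homotopy equivalent iff they have the same type.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part combines Theorem \ref{known} with Proposition \ref{ext}. For the
second, homeomorphic or homotopy equivalent orbits satisfy (f). Statement (f)
implies $T(\eo_{\qa_1})\cong T(\eo_{\qa_2})$, and this implies (b) by
Propositions \ref{coh} and \ref{rigid}.
\end{proof}

Since every signature occurs, we get

\begin{corollary}
For $\LG=U(n)$ and $\LG=SU(n)$ the number of homeomorphism classes of gauge
orbits in $\Ab$ is the coefficient of $q^n$ in
\[
\prod_{k,m\ge1}(1-q^{km})^{-1}=1+q+3q^2+5q^3+11q^4+17q^5+\cdots.
\]
\end{corollary}

\section{Discussion}\label{s:disc}
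Several possible definitions of the gauge orbit type are weighed in
\cite[Section 7]{F1}. For the unitary groups they all coincide, and they
describe exactly the homeomorphism class. In other words, the bare topological
space $\eo_\qa$ determines the dimensions and the multiplicities of the
irreducible summands of the holonomy representation. Proposition \ref{rigid}
also has a finite-dimensional consequence: for fixed $n$, the manifolds $X_J$
are distinguished by their integral cohomology rings, even after each is
multiplied by an arbitrary power of $\LG$.

Integral coefficients are necessary in (f). For $SU(2)$, the centralizers
$SU(2)$ and $\{\pm1\}$ give the orbits $\LG^{M\setminus\{o\}}$ and
$SO(3)\times\LG^{M\setminus\{o\}}$, which have isomorphic rational cohomology.
Some restriction on the group is necessary as well, because no further arrow in
the first part of Theorem \ref{main} can be reversed in general.

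\begin{proposition}\leavevmode
\begin{enumerate}
\item (c) does not imply (b) for $\LG=SU(2)\times SU(2)$.
\item (e) does not imply (d) for any nontrivial $\LG$ with trivial center, nor
for $\LG=O(n)$ with $n\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{known} it suffices to exhibit suitable Howe subgroups.
\begin{enumerate}
\item The groups $U(1)\times SU(2)$ and $SU(2)\times U(1)$ are not conjugate,
but are exchanged by an automorphism.
\item If the center is trivial, then $\{1\}$ and $\LG$ are Howe subgroups. The
orbits are $\LG^M$ and $\LG^{M\setminus\{o\}}$. They are homeomorphic since $M$
is infinite.

In the same way, $O(n)^{M\setminus\{o\}}$ absorbs a factor $SO(n)$ and a
two-point factor. For odd $n$ take $\{\pm1\}$ and $O(n)$, whose quotients are
$SO(n)$ and a point. For even $n$ take $\{\pm1\}$ and the centralizer
$\{\operatorname{diag}(\pm1,\pm1_{n-1})\}$ of $O(1)\times O(n-1)$, which has
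order $4$. Their quotients are two copies and one copy of $SO(n)/\{\pm1\}$.

In all these cases the two stabilizers are not even isomorphic.\qedhere
\end{enumerate}
\end{proof}

The centerless examples include $PU(n)$ for $n\ge2$, the groups $SO(2l+1)$ for
$l\ge1$, and the simply connected groups $G_2$, $F_4$ and $E_8$. So the answer
depends on the global form of the structure group and not only on its Lie
algebra. We have not determined all compact groups for which (e) implies (d).
In particular, the question remains open for the series $Sp(n)$ and
$\mathit{Spin}(n)$ and for the simply connected groups $E_6$ and $E_7$.

\end{document}
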